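\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{assumptionR}{Assumption R}

\newcommand{\J}{\mathcal J}
\newcommand{\qmin}{q_{\min}}
\newcommand{\qmax}{q_{\max}}
\newcommand{\qm}{q^{\mathrm m}}
\newcommand{\lbar}{\bar\lambda}

\title{Ironing without Single-Crossing:\\ A Formula for the Optimal Contract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional screening when the cross derivative of the
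agent's utility changes sign along a monotone curve. A monotone allocation
is implementable if and only if the informational rent grows by a prescribed
amount across every interval of types. Given the decision of the lowest
type, these inequalities are linear in the rent and have the structure of a
polymatroid. This yields an explicit formula for the shadow price of the
global incentive constraints, and leaves a maximization in one real variable.
Under a regularity condition on the primitives, the formula gives the optimum
among all implementable allocations, whatever the pattern of binding
constraints. The optimum consists of a pool at the bottom, possibly empty, at
most one jump, and a continuous branch. With a constant ratio of curvatures,
the sign of one derivative decides whether the jump occurs. The binding
constraints can form any number of separate clusters.
\end{abstract}

\section{Introduction}

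This paper solves a class of screening problems without the Spence--Mirrlees
condition. With that condition the theory rests on two facts. An allocation
is implementable exactly when it is monotone, and the optimum is given by a
formula: maximize the virtual surplus type by type, and iron if the result is
not monotone \citep{MR,Myerson,GL}. Both facts are lost when the cross
derivative $v_{q\theta}$ changes sign along a \emph{dividing curve}, as it
does when the ranking of suppliers by marginal cost depends on the scale of
production. Indifference curves then cross twice, and a type may be tempted
by the contract of a distant type. Which of these global constraints bind is
part of the unknown.

\citet{AM} derive necessary conditions for this problem and identify the
pooling of isolated pairs of types, and \citet{AMV} show that discontinuous
contracts can do better. \citet{Sch} studies monotone solutions. He obtains
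first-order conditions for a binding pair of types, shows that binding pairs
do not overlap, and proposes an algorithm; \citet{AVP} show that the contracts
reported for his examples are not optimal. The most complete treatment is
that of \citet{APV}, henceforth APV. They propose four families of
candidates, each with its own pattern of binding constraints, and a dual
certificate that proves a candidate optimal when certain weights, computed
from the candidate, satisfy sign and curvature conditions. Their method
verifies a solution once its pattern has been guessed. What has been missing
is a description of the implementable set over which one can optimize, and a
formula that produces the optimum from the primitives.

Our starting point is an elementary observation. Take types $a<e$. Whatever
contract $a$ receives, $e$ can take it, so the rent $U$ satisfies
\begin{equation}\label{eq:intro}
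U(e)-U(a)\ \ge\ \min_z\,\bigl[v(z,e)-v(z,a)\bigr].
\end{equation}
The right side does not involve the allocation, and \eqref{eq:intro} looks far
weaker than incentive compatibility. However, when the contract that tempts
$e$ most is interior to the menu, its owner has the same marginal valuation as
$e$. Since indifference curves cross at most twice, that contract attains the
minimum in \eqref{eq:intro}. Nothing is lost, except at the lowest contract,
which we carry as a parameter. The results are the following.
\begin{enumerate}[(1)]
\item \emph{Implementability.} For monotone allocations, global incentive
compatibility is equivalent to linear inequalities of the form
\eqref{eq:intro}. Together with monotonicity, the same inequalities describe
the rents of all implementable allocations, monotone or not
(Theorem~\ref{thm:impl}). Their right sides are supermodular.
\item \emph{The formula.} Subsidize marginal rent at a rate $\lambda$,
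maximize type by type, and find the family of intervals on which the result
violates the inequalities most. The shadow price of a type is the largest
$\lambda$ at which it belongs to this family. Subtracting the integral of the
violation over $\lambda$ from the relaxed profit gives a bound on the profit of
implementable allocations. The bound is attained if the formula returns a
monotone allocation (Theorem~\ref{thm:formula}).
\item \emph{Regular problems.} Under a regularity condition the formula
always returns an implementable allocation, so it solves the problem
(Theorem~\ref{thm:regular}). The condition covers relaxed solutions that lie
above the dividing curve and relaxed solutions that cross it from below. No
restriction is placed on the allocations or on the binding constraints.
\item \emph{Jumps and lotteries.} With a constant ratio of curvatures we give
a necessary and sufficient condition for a jump
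(Proposition~\ref{prop:jump}). In that case, and in a general case without
crossing, random mechanisms gain nothing (Corollary~\ref{cor:random}).
\end{enumerate}

As applications, we determine when the optimum jumps on the whole of regime III
of APV's guiding family, which they solve on a sub-domain, and we construct
regular problems with arbitrarily many clusters of binding constraints and no
bunching. We do not solve the case in which the relaxed solution crosses the
dividing curve from above. There we show that the optimum can be non-monotone
although both curves are increasing.

Several ingredients come from earlier work. Replacing a decision by the one
across the dividing curve with the same marginal rent is an argument of
\citet{Sch}, and the name \emph{mirror} is used as in APV. A type-dependent
shadow price of rent appears in both papers and in \citet{Jullien}, whose
potential separation condition is the model for our regularity condition.
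Solving a separable concave program over a polymatroid one level set at a time
is due, in finite dimensions, to \citet{Fujishige} and \citet{Groenevelt}; see
\citet{Bach}. \citet{FKM} make screening a convex program in the rent under a
twist condition, which fails here, and a curvature condition, which we do not
need. To our knowledge, the reduction of the global constraints to
\eqref{eq:intro} and the resulting formula are new.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:impl},
\ref{sec:formula} and~\ref{sec:regular} state the three theorems.
Section~\ref{sec:app} gives the applications and Section~\ref{sec:disc}
discusses the limits of the method. Proofs not given in the text are in the
Appendix.

\section{Model}\label{sec:model}

An agent of type $\theta\in[0,1]$ obtains $v(q,\theta)-t$ from a decision
$q\in Q=[\qmin,\qmax]$ and a transfer $t$, and has outside option zero. The
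principal obtains $B(q,\theta)+t$. Types have cdf $P$ and a continuous
positive density $p$. An allocation is a measurable map $q:[0,1]\to Q$. We
write $x\vee x'=\max\{x,x'\}$.

\begin{assumption}\label{A1}
$v,B\in C^3$, $v_\theta>0$, and the weighted virtual surplus
$F:=(v+B)\,p-(1-P)\,v_\theta$ is strictly concave in $q$.
\end{assumption}

\subsection{The principal's problem}

The \emph{marginal rent} of an allocation is
$y_q(\theta):=v_\theta(q(\theta),\theta)$. By the envelope theorem \citep{MS},
the rent in an incentive compatible mechanism satisfies $U'=y_q$. Hence $q$ is
implementable if and only if
\begin{equation}\label{eq:IC}\tag{IC}
\int_a^e y_q(t)\,dt\ \ge\ \int_a^e v_\theta(q(a),t)\,dt
\qquad\text{for all }a,e\in[0,1],
\end{equation}
with oriented integrals. The inequality says that $e$ does not prefer the
contract of $a$. Participation binds at the lowest type, and the principal
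maximizes
\[
\J(q):=\int_0^1F(q(\theta),\theta)\,d\theta
\]
subject to \eqref{eq:IC}. The \emph{relaxed solution} $q_1(\theta)$ is the
maximizer of $F(\cdot,\theta)$ on $Q$. From here on only $F$ and \eqref{eq:IC}
are used, and $[0,1]$ could be any compact interval.

\subsection{Failure of single crossing}

\begin{assumption}\label{A2}
$v_{qq\theta}>0$ and $v_{q\theta\theta}\le0$.
\end{assumption}

The other sign patterns considered by APV reduce to this one by reversing the
order of decisions, of types, or of both. The marginal rent
$v_\theta(\cdot,\theta)$ is strictly convex. Its minimizer on $Q$ is the
\emph{dividing curve} $q_0(\theta)$, which is continuous and non-decreasing. We
have $v_{q\theta}>0$ above the curve and $v_{q\theta}<0$ below it.

\begin{assumption}\label{A3}
$q_1$ is non-decreasing and equals $q_0$ at no more than finitely many types.
The bound $\qmax$ is large: $q_1<\qmax$ and
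$v_\theta(\qmax,\cdot)>v_\theta(\qmin,\cdot)$.
\end{assumption}

Assumptions~\ref{A1}--\ref{A3} hold throughout. For $z\le q_0(\theta)$, the
\emph{mirror} $\qm(z,\theta)$ is the decision in $[q_0(\theta),\qmax)$ with the
same marginal rent as $z$. It is decreasing in $z$. It is non-decreasing in
$\theta$, because $\int_z^u v_{q\theta}(\xi,\theta)\,d\xi$ is non-increasing in
$\theta$ for $u>z$, and it is strictly increasing in $\theta$ if
$v_{q\theta\theta}<0$.

\subsection{A guiding family}\label{sec:family}

In the guiding family of APV, types are uniform, $\qmin=0$, and
\begin{equation}\label{eq:family}
v_{q\theta}=q-\alpha-\gamma\theta,\qquad F=\theta q-q^2/2 .
\end{equation}
Their regime III is $0<\gamma<1$, $0<\alpha<1-\gamma$. There $q_1=\theta$
crosses $q_0=\alpha+\gamma\theta$ from below at $j:=\alpha/(1-\gamma)$. APV find
the optimum when $\gamma<1/2$ and $j^2<(1-2\gamma)/(2-2\gamma)$, and leave the
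rest of the regime open. We return to it in Section~\ref{sec:app}.

\section{Implementability}\label{sec:impl}

Fix $b\in Q$, called the \emph{floor}. It plays two roles: it is the decision of
the lowest type, and no type receives less.

\begin{definition}
The \emph{level} of an interval of types $I=[a,e]$ is $b$ if $a=0$. If $a>0$, it
is the minimizer of $z\mapsto\int_Iv_\theta(z,t)\,dt$ on $[b,\qmax]$. If $I$ has
level $z$, its \emph{gap} is $d_b(I)=d_b(a,e):=v(z,e)-v(z,a)$. A bounded
measurable function $y$ satisfies the \emph{gap inequalities} if
\begin{equation}\label{eq:G}\tag{$\mathrm G_b$}
\int_I y(t)\,dt\ \ge\ d_b(I)\qquad\text{for every interval }I\subset[0,1].
\end{equation}
An interval is \emph{tight} if equality holds.
\end{definition}

Intervals are closed and have positive length, and we put $d_b(a,a)=0$. For
$a>0$ the level lies between $b\vee q_0(a)$ and $b\vee q_0(e)$, and it is
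non-decreasing in $e$. The \emph{fold} $q^+$ of an allocation $q$ replaces every
decision below the dividing curve by its mirror.

\begin{theorem}[Implementability]\label{thm:impl}\leavevmode
\begin{enumerate}[(i)]
\item A non-decreasing, left-continuous allocation $q$ is implementable if and
only if $y_q$ satisfies \eqref{eq:G} with $b=q(0)$.
\item The fold of an implementable allocation is non-decreasing and
implementable, with the same rent. The marginal rents of implementable
allocations are exactly the functions $y_r$ that satisfy \eqref{eq:G}, where
$r\ge q_0$ is non-decreasing and $b=r(0)$.
\item An allocation with $q\ge q(0)=b$, monotone or not, is implementable if and
only if $q^+$ is non-decreasing, $y_q$ satisfies \eqref{eq:G}, and every type
$e>0$ with $q(e)<q_0(e)$ is the right end of a tight interval of level $q(e)$.
\end{enumerate}
\end{theorem}

In \eqref{eq:IC} the unknown appears on both sides, inside a convex function. In
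\eqref{eq:G} the left side is linear in the marginal rent and the right side is
a number. These numbers have a useful structure.

\begin{lemma}[Supermodularity]\label{lem:super}
If $a\le a'\le e\le e'$, then
\[
d_b(a,e)+d_b(a',e')\ \le\ d_b(a,e')+d_b(a',e).
\]
\end{lemma}

Thus \eqref{eq:G} defines a continuous analogue of a polymatroid, with lower
bounds in place of upper bounds. In particular, if $y$ satisfies \eqref{eq:G},
the union of two tight intervals that meet is tight. Applying the lemma to the
points $0\le a\le s\le e$ gives an inequality that we use repeatedly:
\begin{equation}\label{eq:T}
d_b(a,e)\ \le\ d_b(a,s)+\int_s^ev_\theta(b,t)\,dt .
\end{equation}

\section{The Formula}\label{sec:formula}

For a floor $b$, the construction has three steps.

\paragraph{Subsidize the rent.} For $\lambda\ge0$ let
\[
L_\lambda(z,\theta):=F(z,\theta)+\lambda\,v_\theta(z,\theta),\qquad
M_\lambda(\theta):=\operatorname*{arg\,max}_{z\in[b,\qmax]}L_\lambda(z,\theta).
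\]
Let $y_\lambda(\theta)$ be the least marginal rent of a decision in
$M_\lambda(\theta)$. It is non-decreasing in $\lambda$, and $y_0$ is the marginal
rent of $q_1\vee b$.

\paragraph{Find the worst violation.} The \emph{shortfall} at $\lambda$ is
\begin{equation}\label{eq:W}
W_b(\lambda):=\max_{\{I_i\}}\ \sum_i\Bigl[d_b(I_i)-\int_{I_i}y_\lambda(t)\,dt\Bigr].
\end{equation}
The maximum is over countable families of intervals with disjoint interiors,
including the empty family; we show that it is attained. Let $S_\lambda$ be the
union of all intervals that belong to some maximizing family. By
Assumption~\ref{A3} and convexity of $v_\theta$, we have $M_\lambda\equiv\{\qmax\}$
for large $\lambda$. So we can fix a number $\lbar\ge0$ with $W_b=0$ on
$(\lbar,\infty)$.

\paragraph{Stack the levels.} The \emph{shadow price} and the \emph{value} of the
floor are
\begin{equation}\label{eq:formula}
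m(\theta):=\sup\{\lambda\in[0,\lbar]:\theta\in S_\lambda\},\qquad
V(b):=\J(q_1\vee b)-\int_0^\infty W_b(\lambda)\,d\lambda ,
\end{equation}
with $\sup\emptyset=0$.

\begin{theorem}[Ironing formula]\label{thm:formula}\leavevmode
\begin{enumerate}[(i)]
\item $V$ attains its maximum on $Q$, and $\J(q)\le\max V$ for every
implementable allocation $q$.
\item Let $b$ maximize $V$. If $M_{m(\theta)}(\theta)=\{q(\theta)\}$ almost
everywhere for a non-decreasing $q$, then the left-continuous version of $q$
with $q(0)=b$ is implementable and optimal, and $\J(q)=V(b)$.
\end{enumerate}
\end{theorem}

Every object in \eqref{eq:formula} is computed from the primitives, and the
problems \eqref{eq:W} for different values of $\lambda$ do not interact. On a grid
of types each of them is a longest-path problem in an acyclic graph. After the
formula has been applied no global constraint remains to be checked. What
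remains is the monotonicity check familiar from the single-crossing theory.

The reason for the formula is as follows. Raising the marginal rent of type
$\theta$ from $y_0(\theta)$ to $y$ costs at least
$\int_0^\infty(y-y_\lambda(\theta))^+d\lambda$ in virtual surplus. For each
$\lambda$, the gap inequalities force $\int_0^1(y-y_\lambda)^+d\theta\ge W_b(\lambda)$.
By Lemma~\ref{lem:super}, a single function $y$ achieves equality for all
$\lambda$ at once. A truncation argument extends the bound to allocations that
fall below the decision of the lowest type.

The function $m$ is the counterpart of the straddling mass in the certificate of
APV. Here the multipliers are attached to \eqref{eq:G}, so the imitated decision
does not enter the Lagrangian. They are non-negative by construction, and
$L_\lambda$ need not be concave.

\section{Characterization}\label{sec:regular}

\subsection{Regular problems}

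Call a decision $z$ \emph{upper} for type $\theta$ if $z>b\vee q_0(\theta)$.

\begin{assumptionR}[Regularity at the floor $b$]
For all $\lambda\in[0,\lbar]$ and all $\theta$:
\begin{enumerate}[label=(R\arabic*)]
\item if $M_\lambda(\theta)$ has more than one element, then it contains $b$;
\item if $M_\lambda(\theta)$ contains an upper decision $z$ and $\theta'>\theta$,
then every $z'\in M_\lambda(\theta')$ is upper and $z'\ge z$.
\end{enumerate}
\end{assumptionR}

The assumption concerns only the type-by-type maximization of $L_\lambda$ for
constant $\lambda$. It asks that the relaxed solution remain monotone when rent is
subsidized.

\begin{theorem}[The optimal contract]\label{thm:regular}
Let Assumption~R hold at $b$. There is $\tau\in[0,1]$ such that
$b\in M_{m(\theta)}(\theta)$ for almost every $\theta<\tau$, and
$M_{m(\theta)}(\theta)$ is a single upper decision for $\tau<\theta<1$. Define
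\[
q^b(\theta):=\begin{cases}
b, & \theta\le\tau,\\
\operatorname*{arg\,max}_{z\in[b,\qmax]}\,\bigl[F(z,\theta)+m(\theta)\,v_\theta(z,\theta)\bigr], & \tau<\theta<1,
\end{cases}
\]
and $q^b(1):=q^b(1^-)$. Then:
\begin{enumerate}[(i)]
\item $q^b$ is non-decreasing and implementable, and $\J(q^b)=V(b)$. If $b$
maximizes $V$, then $q^b$ is optimal among all implementable allocations.
\item $q^b$ is continuous on $(\tau,1]$. It is strictly increasing there if
$v_{q\theta\theta}<0$ and \textup{(R2)} holds with $z'>z$ whenever $z<\qmax$.
\item If Assumption~R holds at every maximizer of $V$, then every optimal
allocation has the rent of $q^b$ for some maximizer $b$, and equals $q^b$ almost
everywhere above $\tau$.
\end{enumerate}
\end{theorem}

Monotonicity is the delicate point, since $m$ rises and falls and a fall in $m$
pushes the decision down. The shadow price falls at right ends of tight
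intervals, and there the decision is the mirror of the level of the interval. As
$\lambda$ falls the intervals expand, their left ends move down, and so do their
levels. A lower level has a higher mirror, so the decision rises after all.

\subsection{Conditions on the primitives}

Let $\rho:=-F_q/v_{q\theta}$, the distortion--rent ratio of APV multiplied by the
density, and let $k:=-F_{qq}/v_{qq\theta}$ be the ratio of curvatures.

\begin{proposition}\label{prop:primitives}
Assumption~R holds at every floor, with $z'>z$ in \textup{(R2)} whenever
$z<\qmax$, in each of the following cases.
\begin{enumerate}[(A)]
\item $q_1>q_0$; $F(\qm(z,\theta),\theta)>F(z,\theta)$ for $z<q_0(\theta)$; and on
$\{q\ge q_1(\theta)\}$ the ratio $\rho$ is strictly increasing in $q$ and strictly
decreasing in $\theta$.
\item $F_q\in C^1$; $k$ is non-decreasing in $q$; and
$F_{q\theta}+(\max k)\,v_{q\theta\theta}>0$. Here $\lbar:=\max k$, the maximum over
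$Q\times[0,1]$.
\end{enumerate}
In both cases the optimal allocations are, up to null sets, exactly the $q^b$ with
$b\in\arg\max V$. In case \textup{(A)} every $q^b$ is continuous on $(0,1]$.
\end{proposition}

Case (A) has no crossing, and its monotonicity in $q$ is Assumption~H of APV. Case
(B) allows $q_1$ to cross $q_0$ from below. We write (C) for case (B) with constant
$k$, that is,
\begin{equation}\label{eq:C}\tag{C}
F_q(q,\theta)=g(\theta)-k\,v_{q\theta}(q,\theta),\qquad k>0,\quad g\in C^1,\quad g'>0 .
\end{equation}
The shape of the dividing curve is unrestricted in (C). The reduced problems of
both applications in APV are of this form: $g=2\theta/5$ and $k=2$ in procurement,
and $g=k\,(\theta^{3/4}-\frac12)$ in nonlinear pricing.

\subsection{Random mechanisms}

\begin{corollary}\label{cor:random}
In cases \textup{(A)} and \textup{(C)}, $V$ is concave and no incentive compatible
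random mechanism earns more than $\max V$. In case \textup{(A)} the optimal
allocation is unique up to a null set.
\end{corollary}

APV ask whether lotteries can gain when $L_\lambda$ is not concave in the decision.
Case (A) does not assume that concavity, and there the answer is no.

\subsection{When to jump}

\begin{proposition}\label{prop:jump}
Assume \textup{(C)}, and let $q_1$ meet $q_0$ at $\theta^*\in(0,1)$, at a height $c$
interior to $Q$. If $b<c$, then $q^b$ pools exactly the types up to $\theta^*$ and
jumps there. If $b\ge c$, then $q^b$ is continuous. Consequently, every optimal
allocation jumps if and only if $V'(c^-)<0$.
\end{proposition}

\section{Applications}\label{sec:app}

\subsection{The guiding family}

\begin{proposition}\label{prop:family}
In regime III of \eqref{eq:family}, with $\qmax>2$, every optimum is continuous if
$j^2\le(2\gamma-1)(1-j)^2$. Otherwise the optimum is unique and jumps: it equals
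$b^*$ on $[0,j]$ and $\max\{\theta,\,2q_0(\theta)-b^*\}$ on $(j,1]$, where $b^*$ is
the root in $(0,j)$ of
\begin{equation}\label{eq:Vprime}
\int_0^j(\theta-b)\,d\theta+\int_j^1\bigl(2q_0(\theta)-b-\theta\bigr)^+d\theta=0 .
\end{equation}
\end{proposition}

\begin{proof}
Condition (C) holds with $k=1$, $g=(1-\gamma)(\theta-j)$ and $\theta^*=c=j$. Let
$b<j$ and $\lambda<1$. The maximizer of $L_\lambda$ is
$j+\frac{1-\lambda\gamma}{1-\lambda}(\theta-j)$, truncated to $[b,\qmax]$. For
$\theta\le j$ we have $y_\lambda\le v_\theta(b,\cdot)$. For $\theta>j$ this
inequality holds exactly when the maximizer does not exceed the mirror $2q_0-b$.
So it holds on an initial interval of types and fails beyond it. Since
$d_b(I)\le\int_Iv_\theta(b,t)\,dt$, with equality for initial intervals, that
interval is $S_\lambda$. Hence $q^b=\max\{\theta,2q_0-b\}$ above $j$. The left side
of \eqref{eq:Vprime} is therefore $V'(b)$. It is strictly decreasing and positive at
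$0$, and
\[
V'(j^-)=\tfrac12\bigl[(2\gamma-1)^+(1-j)^2-j^2\bigr].
\]
Now apply Corollary~\ref{cor:random} and Propositions~\ref{prop:primitives}
and~\ref{prop:jump}.
\end{proof}

On the sub-domain solved by APV, \eqref{eq:Vprime} returns their contract. On the
rest of the jump region the mirror runs to the top type, and
$b^*=j-\frac12[\,j^2-(2\gamma-1)(1-j)^2]$. A crossing therefore need not produce a
jump. It always does when $q_1$ is at least twice as steep as $q_0$. Otherwise it
does exactly when enough types lie below the crossing.

\subsection{Many clusters of binding constraints}

In each of the four families of APV the binding constraints involve a pool, and in
the cases they certify a pool appears whenever $q_1$ is not implementable. Neither
feature is general.

\begin{proposition}\label{prop:clusters}
For every $N$ there is a problem satisfying \textup{(A)} and \textup{(C)} in which
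$q_1$ is not implementable, the optimum is continuous and strictly increasing, and
$S_0$ has at least $N$ connected components.
\end{proposition}

In the example the dividing curve has $N$ steep stretches. Near each of them the
contract is distorted upward, and elsewhere it follows $q_1$. No finite list of
patterns of binding constraints can therefore cover even the regular problems
without crossing.

\section{Discussion}\label{sec:disc}

\subsection{A non-monotone optimum}

Assumption~R excludes a relaxed solution that crosses the dividing curve from
above, at a height greater than the floor. In that configuration the conclusion of
Theorem~\ref{thm:regular} can fail. Parametrize types by $\theta=s-s^2/8$,
$s\in[-1,1]$, take $Q$ large, and let
\[
v=\theta+\tfrac16(\theta-q)^3,\qquad F=-\tfrac12(q-q_1)^2,\qquad q_1=s/2-s^2/8 .
\]
Both $q_0=\theta$ and $q_1$ are strictly increasing, and they cross once,
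transversally. Yet the unique optimum is the hump-shaped allocation $q^*=-s^2/8$.

To see this, offer the tariff $2z^2$ on $[-\frac18,0]$. At $z=-r^2/8$, $r\in[0,1]$,
the agent's marginal payoff is $\frac12[r^2-(\theta-z)^2]$, which is non-negative
exactly when $|s|\le r$. So the tariff implements $q^*$. Both extreme types choose
$-\frac18$. This is the midpoint of the type space, so it minimizes
$\int v_\theta(z,t)\,dt$ over $z$. By \eqref{eq:intro}, every implementable $q$ then
has $\int y_q\ge\int y_{q^*}$. Finally, $q^*=2q_1-\theta$ is the unique maximizer of
$L_{1/2}$ on $Q$. Therefore
\[
\J(q)=\int L_{1/2}(q,\theta)\,d\theta-\tfrac12\int y_q\,d\theta\ \le\ \J(q^*),
\]
strictly unless $q=q^*$ almost everywhere. The discrete pooling of \citet{AM} thus
occurs within the class of monotone curves.

\subsection{Concluding remarks}

When indifference curves cross twice, the global constraints that matter for a
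monotone contract can be written in terms of the rent and one scalar. They can
then be priced level by level, with no advance knowledge of which ones bind.

Two cases remain open. The first is failure of the monotonicity in (R2), where the
monotonicity constraint may bind together with the gap inequalities. An interior
pool then links different values of $\lambda$, and we do not have a formula. The
second is a crossing from above, where the principal wants high types below the
dividing curve. Theorem~\ref{thm:impl}(iii) shows that, for decisions not below
that of the lowest type, this requires certain intervals to be exactly tight, which
is not a convex restriction. In both cases Theorems~\ref{thm:impl}
and~\ref{thm:formula} continue to hold, but we do not claim that the bound is
attained.

\begin{thebibliography}{99}
\bibitem[Araujo and Moreira(2010)]{AM} Araujo, A., and H. Moreira (2010): ``Adverse selection problems without the Spence--Mirrlees condition,'' \emph{Journal of Economic Theory}, 145, 1113--1141.
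\bibitem[Araujo, Moreira, and Vieira(2015)]{AMV} Araujo, A., H. Moreira, and S. Vieira (2015): ``The marginal tariff approach without single-crossing,'' \emph{Journal of Mathematical Economics}, 61, 166--184.
\bibitem[Araujo, Parra, and Vieira(2026)]{APV} Araujo, A., C. Parra, and S. Vieira (2026): ``Monotone allocations without single-crossing: When to bunch and when to jump,'' arXiv:2608.19474.
\bibitem[Araujo, Vieira, and Parra(2022)]{AVP} Araujo, A., S. Vieira, and C. Parra (2022): Correction to ``Adverse selection without single crossing: Monotone solutions,'' \emph{Journal of Economic Theory}, article 105525.
\bibitem[Bach(2013)]{Bach} Bach, F. (2013): ``Learning with submodular functions: A convex optimization perspective,'' \emph{Foundations and Trends in Machine Learning}, 6, 145--373.
\bibitem[Fan(1953)]{Fan} Fan, K. (1953): ``Minimax theorems,'' \emph{Proceedings of the National Academy of Sciences}, 39, 42--47.
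\bibitem[Figalli, Kim, and McCann(2011)]{FKM} Figalli, A., Y.-H. Kim, and R. J. McCann (2011): ``When is multidimensional screening a convex program?'' \emph{Journal of Economic Theory}, 146, 454--478.
\bibitem[Fujishige(1980)]{Fujishige} Fujishige, S. (1980): ``Lexicographically optimal base of a polymatroid with respect to a weight vector,'' \emph{Mathematics of Operations Research}, 5, 186--196.
\bibitem[Groenevelt(1991)]{Groenevelt} Groenevelt, H. (1991): ``Two algorithms for maximizing a separable concave function over a polymatroid feasible region,'' \emph{European Journal of Operational Research}, 54, 227--236.
\bibitem[Guesnerie and Laffont(1984)]{GL} Guesnerie, R., and J.-J. Laffont (1984): ``A complete solution to a class of principal-agent problems with an application to the control of a self-managed firm,'' \emph{Journal of Public Economics}, 25, 329--369.
\bibitem[Jullien(2000)]{Jullien} Jullien, B. (2000): ``Participation constraints in adverse selection models,'' \emph{Journal of Economic Theory}, 93, 1--47.
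\bibitem[Milgrom and Segal(2002)]{MS} Milgrom, P., and I. Segal (2002): ``Envelope theorems for arbitrary choice sets,'' \emph{Econometrica}, 70, 583--601.
\bibitem[Mussa and Rosen(1978)]{MR} Mussa, M., and S. Rosen (1978): ``Monopoly and product quality,'' \emph{Journal of Economic Theory}, 18, 301--317.
\bibitem[Myerson(1981)]{Myerson} Myerson, R. B. (1981): ``Optimal auction design,'' \emph{Mathematics of Operations Research}, 6, 58--73.
\bibitem[Schottm\"uller(2015)]{Sch} Schottm\"uller, C. (2015): ``Adverse selection without single crossing: Monotone solutions,'' \emph{Journal of Economic Theory}, 158, 127--164.
\end{thebibliography}

\appendix
\section{Proofs}

If $[a,e]$ has level $z$, the envelope theorem gives
\begin{equation}\label{eq:deriv}
\partial_ed_b(a,e)=v_\theta(z,e),\qquad\text{and}\qquad
\partial_ad_b(a,e)=-v_\theta(z,a)\quad\text{if }a>0 .
\end{equation}

\subsection{Implementability}

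\begin{proof}[Proof of Theorem~\ref{thm:impl}]
If $q\ge q(0)=b$, then \eqref{eq:IC} implies \eqref{eq:G} by the definition of the
gap. This gives the necessity of \eqref{eq:G} in all three parts.

\emph{(i)} Let $q$ be non-decreasing and let $y_q$ satisfy \eqref{eq:G}. We first
show that no type $e$ prefers the contract of a lower type. For $z\in[b,q(e)]$ put
\[
\Gamma(z):=\int_0^e\bigl[v_\theta(q(t)\vee z,t)-v_\theta(z,t)\bigr]dt .
\]
For $a<e$, the slack in \eqref{eq:IC} is $\Gamma(q(a))$. We have $\Gamma(q(e))=0$, and
$\Gamma(b)\ge0$ by \eqref{eq:G} on $[0,e]$. Suppose $\Gamma$ has a negative minimum,
necessarily at an interior $z$. Let $a_1\le a_2$ be the left ends of $\{q\ge z\}$ and
$\{q>z\}$. The one-sided derivatives satisfy
\[
-\int_{a_1}^ev_{q\theta}(z,t)\,dt=\Gamma'(z^-)\ \le\ 0\ \le\
\Gamma'(z^+)=-\int_{a_2}^ev_{q\theta}(z,t)\,dt .
\]
So $\int_a^ev_{q\theta}(z,t)\,dt=0$ for some $a\in[a_1,a_2]$. By convexity $z$
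minimizes $\int_a^ev_\theta(\cdot,t)\,dt$ on $Q$. Since $q=z$ on $(a_1,a_2)$,
\[
\Gamma(z)=\int_a^ey_q-\int_a^ev_\theta(z,t)\,dt\ \ge\ \int_a^ey_q-d_b(a,e)\ \ge\ 0,
\]
a contradiction. This argument did not use left continuity.

No type prefers the contract of a higher type provided that
\begin{equation}\label{eq:reverse}
v_\theta(q(e),t)\ge v_\theta(q(t),t)\qquad\text{for }0<t<e .
\end{equation}
Put $Y(x):=v_\theta(q(x),t)-v_\theta(q(t),t)$ for $x\in[t,e]$. Since
$v_{q\theta\theta}\le0$ and $q(x)\ge q(t)$, we have
$Y(x)\ge v_\theta(q(x),x)-v_\theta(q(t),x)$. Hence $\int_t^eY\ge0$ by the previous
paragraph. If $Y(e)<0$, convexity of $v_\theta(\cdot,t)$ gives $Y\le0$ on $[t,e]$, and
left continuity gives $Y<0$ near $e$. This is impossible, so \eqref{eq:reverse} holds.

If $q\ge q_0$ on $(0,1]$, then \eqref{eq:reverse} follows directly from monotonicity.
For such allocations (i) therefore holds without left continuity.

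\emph{(ii)} Fix $a$. Since $q^+(a)\ge q(a)$, the function
$t\mapsto v_\theta(q^+(a),t)-v_\theta(q(a),t)$ is non-increasing, and it vanishes at
$t=a$. So folding weakly lowers the right side of \eqref{eq:IC}, for $e$ on either
side of $a$, and leaves the left side unchanged. Thus $q^+$ is implementable. Adding
the two constraints between types $a<e$ of an implementable allocation $r$ gives
\begin{equation}\label{eq:two}
\int_a^e\!\int_{r(a)}^{r(e)}v_{q\theta}(\xi,t)\,d\xi\,dt\ \ge\ 0 .
\end{equation}
If $q^+(a)>q^+(e)\ge q_0(e)$, the integrand is positive inside the rectangle and
\eqref{eq:two} fails. So $q^+$ is non-decreasing. The last claim follows from (i).

\emph{(iii)} Let $q$ be implementable and $z:=q(e)<q_0(e)$. If $z=b$, the types $0$ and
$e$ have the same contract and $[0,e]$ is tight. If $z>b$, then \eqref{eq:two} for the
pair $(0,e)$ and $v_{qq\theta}>0$ give $\int_0^ev_{q\theta}(z,t)\,dt>0$, while
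$v_{q\theta}(z,e)<0$. So $\int_a^ev_{q\theta}(z,t)\,dt=0$ for some $a\in(0,e)$, and
$[a,e]$ has level $z$. Since $a$ does not prefer the contract of $e$, we get
$\int_a^ey_q\le d_b(a,e)$. The interval is tight.

Conversely, let $r:=q^+$ on $(0,1]$ and $r(0):=b$. By (i), $r$ is implementable. Let
$[a,e]$ be tight with level $z$. We claim that $r(a)=z$. This is clear if $a=0$. If
$a>0$, the slack in \eqref{eq:G} is minimal in the left end at $a$, so
\eqref{eq:deriv} gives
\[
v_\theta(r(a^-),a)\ \ge\ v_\theta(z,a)\ \ge\ v_\theta(r(a^+),a).
\]
All three decisions are at least $q_0(a)$. Hence $r(a^-)\ge z\ge r(a^+)$, which proves
the claim. Tightness now says that $e$ is indifferent between its own contract and
that of $a$. So the menu that implements $r$ also implements $q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:super}]
We may assume $a<a'$ and $e<e'$. Let $\varphi_1,\varphi_2,\varphi_3$ be the integrals
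of $v_\theta(\cdot,t)$ over $[a,a']$, $[a',e]$ and $[e,e']$. Let $z$ be the level of
$[a,e']$ and $w$ that of $[a',e]$, with $w:=b\vee q_0(e)$ if $a'=e$. The right side of
the claimed inequality is $(\varphi_1+\varphi_2+\varphi_3)(z)+\varphi_2(w)$.

If $z>w$, then $a>0$, and the left side is at most
$(\varphi_1+\varphi_2)(w)+(\varphi_2+\varphi_3)(z)$. Moreover
$\varphi_1(w)\le\varphi_1(z)$, because $z>w\ge q_0(a')$.

If $z\le w$, the left side is at most
$(\varphi_1+\varphi_2)(z)+(\varphi_2+\varphi_3)(w)$; this includes the case $a=0$,
$z=b$. Moreover $\varphi_3(w)\le\varphi_3(z)$, because either $w=z$ or
$b\le z<w\le q_0(e)$.
\end{proof}

\subsection{The formula}

Let $\pi(\lambda,\theta):=\max_{z\in[b,\qmax]}L_\lambda(z,\theta)$. It is convex in
$\lambda$, with left derivative $y_\lambda(\theta)$. Its right derivative is
$\lim_{\lambda'\downarrow\lambda}y_{\lambda'}(\theta)$, the greatest marginal rent in
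$M_\lambda(\theta)$. For $y\le v_\theta(\qmax,\theta)$ define
\[
\Psi(y,\theta):=\inf_{\lambda\ge0}\,[\pi(\lambda,\theta)-\lambda y]
=\pi(0,\theta)-\int_0^\infty\bigl(y-y_\lambda(\theta)\bigr)^+d\lambda .
\]
This function is concave and uniformly Lipschitz in $y$, and
$F(z,\theta)\le\Psi(v_\theta(z,\theta),\theta)$ for $z\ge b$. We call
$x_\lambda(I):=d_b(I)-\int_Iy_\lambda$ the \emph{excess} of $I$. We have
$y_\lambda(t)\ge\min_{z\ge b}v_\theta(z,t)$, and $v_\theta$ is bounded and Lipschitz
in the type. So there is a constant $C$ with
\begin{equation}\label{eq:small}
|x_\lambda(I)|\le C|I|\ \text{ for all }I,\qquad
x_\lambda(I)\le C|I|^2\ \text{ if }0\notin I .
\end{equation}

\begin{lemma}\label{lem:relaxed}\leavevmode
\begin{enumerate}[(a)]
\item If $y\le v_\theta(\qmax,\cdot)$ satisfies \eqref{eq:G}, then
$\int(y-y_\lambda)^+\ge W_b(\lambda)$ for all $\lambda$, and
$\int\Psi(y,\theta)\,d\theta\le V(b)$. In particular $\J(q)\le V(b)$ if $q\ge b$ and
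$y_q$ satisfies \eqref{eq:G}.
\item Some $y^*$ with $y_0\le y^*\le v_\theta(\qmax,\cdot)$ satisfies \eqref{eq:G} and
$\int\Psi(y^*,\theta)\,d\theta=V(b)$. The function $V$ is upper semicontinuous.
\item Take any such $y^*$. The set $S_\lambda$ is a union of pairwise disjoint
intervals, called \emph{blocks}, which form a maximizing family in \eqref{eq:W}. Each
block is tight for $y^*$, and $y^*\ge y_\lambda$ almost everywhere on it. For
$\lambda<\lambda'$, each block of $S_{\lambda'}$ lies in a block of $S_\lambda$. For
almost every $\theta$, $y^*(\theta)$ lies between the least and the greatest marginal
rent in $M_{m(\theta)}(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Until attainment is proved in (c), read \eqref{eq:W} as a supremum.

\emph{(a)} For any family of intervals with disjoint interiors,
\begin{equation}\label{eq:chain}
\sum_ix_\lambda(I_i)\ \le\ \sum_i\int_{I_i}(y-y_\lambda)\ \le\ \int_0^1(y-y_\lambda)^+ .
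\end{equation}
Take the supremum and integrate over $\lambda$.

\emph{(b)} The set $\mathcal Y$ of functions between $y_0$ and $v_\theta(\qmax,\cdot)$
is convex and weakly compact in $L^2$, and its largest element satisfies \eqref{eq:G}.
The functional $\int\Psi$ is concave and norm continuous, hence weakly upper
semicontinuous. Attach weights $c_i\ge0$ to finitely many intervals $I_i$, and put
$n:=\sum_ic_i\mathbf 1_{I_i}$. The Lagrangian
$\int[\Psi(y,\theta)+ny]-\sum_ic_id_b(I_i)$ is affine in the weights, and it is
maximized on $\mathcal Y$ by $y=y_{n(\theta)}(\theta)$. The minimax theorem of
\citet{Fan} allows maximum and infimum to be exchanged for a function that is concave
and upper semicontinuous on a compact convex set in one variable, and convex in the
other. Therefore
\begin{equation}\label{eq:minimax}
\max\Bigl\{\int\Psi(y,\theta)\,d\theta:\ y\in\mathcal Y\text{ satisfies \eqref{eq:G}}\Bigr\}
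=\inf_{(c_i,I_i)}\Bigl\{\int\pi(n(\theta),\theta)\,d\theta-\sum_ic_id_b(I_i)\Bigr\}.
\end{equation}

We show that each term on the right is at least $V(b)$. By continuity we may take
rational weights and then, repeating intervals, all weights equal to $1/N$. If two
intervals have overlapping interiors and neither contains the other, replace them by
their union and their intersection. This preserves $n$ and, by Lemma~\ref{lem:super},
does not lower $\sum_id_b(I_i)$. It strictly raises $\sum_i|I_i|^2$ and creates no new
endpoint, so the process stops. At the end any two intervals are nested or have
disjoint interiors. Order identical copies arbitrarily. The intervals at depth $l$ in
the nesting have disjoint interiors, and up to a finite set their union is
$\{n>\lambda\}$ for $(l-1)/N\le\lambda<l/N$. Hence
\[
\sum_ic_id_b(I_i)\ \le\ \int_0^\infty\Bigl[W_b(\lambda)+\int_{\{n>\lambda\}}y_\lambda\Bigr]d\lambda
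=\int_0^\infty W_b+\int_0^1\bigl[\pi(n(\theta),\theta)-\pi(0,\theta)\bigr]d\theta,
\]
as required. Together with (a), both sides of \eqref{eq:minimax} equal $V(b)$. The
right side is an infimum of continuous functions of $b$, so $V$ is upper
semicontinuous.

\emph{(c)} We first show that \eqref{eq:W} has a maximizer. Take a maximizing sequence
of finite families, each listed by decreasing length and padded with points. Along a
subsequence the $l$-th interval converges for every $l$. The limits have disjoint
interiors, and $x_\lambda$ is upper semicontinuous in the endpoints. The intervals
after the $l$-th have length at most $1/l$, so by \eqref{eq:small} their total excess
is at most $2C/l$. The limit family is therefore maximizing.

By (a) and (b), $\int(y^*-y_\lambda)^+=W_b(\lambda)$ for almost every $\lambda$. Both
sides are continuous functions of $y_\lambda\in L^1$. The map $\lambda\mapsto y_\lambda$
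is left continuous, and it is right continuous at $0$ because $M_0$ is single-valued.
So the equality holds for every $\lambda$. By \eqref{eq:chain}, a family is maximizing
if and only if its members are tight, $y^*\ge y_\lambda$ almost everywhere on them, and
$y^*\le y_\lambda$ almost everywhere off them.

Let $\mathcal T_\lambda$ be the set of tight intervals on which $y^*\ge y_\lambda$
almost everywhere. It is closed under unions of members that meet, by
Lemma~\ref{lem:super}. It is closed under increasing limits, because $d_b$ is upper
semicontinuous. So each member lies in a maximal member, and the maximal members are
pairwise disjoint. They cover every maximizing family, and hence form one themselves.
These are the blocks. They are nested because $\mathcal T_\lambda$ decreases in
$\lambda$.

Finally, for almost every $\theta$ we have $y^*(\theta)\ge y_\lambda(\theta)$ for
$\lambda=0$ and all rational $\lambda<m(\theta)$, and $y^*(\theta)\le y_\lambda(\theta)$
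for all rational $\lambda>m(\theta)$. For $\lambda>\lbar$ the latter follows from
$W_b(\lambda)=0$. Let $\lambda\to m(\theta)$ from each side.
\end{proof}

The next lemma removes the restriction $q\ge q(0)$. We state it in a form that also
applies to lotteries.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $\mu:[0,1]\to Q$ be measurable, and let $y$ be bounded and measurable with
$\int_a^ey\ge\int_a^ev_\theta(\mu(a),t)\,dt$ for all $a<e$. Put
$b:=\inf_\theta\,[\mu(\theta)\vee q_1(\theta)]$. There is a measurable set
$A\supset\{\mu<b\}$, on which $b$ lies between $\mu$ and $q_1$, such that the function
$\tilde y$ equal to $v_\theta(b,\cdot)$ on $A$ and to $y$ elsewhere satisfies
\eqref{eq:G}.
\end{lemma}

\begin{proof}
Let $K$ be the closed set where the lower semicontinuous envelope of $\mu$ is at most
$b$. By the definition of $b$, $K$ contains a type at which $q_1\le b$. Put
$s_0:=\min K$ and $A:=[0,s_0)\cup\{\mu<b\}$. On $[0,s_0)$ we have $q_1\le b<\mu$,
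because $q_1$ is non-decreasing. On $\{\mu<b\}$ we have $q_1\ge b$.

Let $s\in K$ lie in the closure of $\{\mu\ge b\}$. Passing to the limit in the
hypothesis along two sequences that tend to $s$, we find $z_1\le b\le z_2$ with
$\int_s^ey\ge\int_s^ev_\theta(z_i,t)\,dt$ for all $e>s$ and $i=1,2$. By convexity,
\begin{equation}\label{eq:safe}
\int_s^ey\ \ge\ \int_s^ev_\theta(b,t)\,dt\qquad\text{for all }e>s .
\end{equation}
This applies at every point of $K\setminus A$, so $y\ge v_\theta(b,\cdot)$ almost
everywhere there, by Lebesgue differentiation. Hence $\tilde y\ge v_\theta(b,\cdot)$
almost everywhere on $K':=K\cup[0,s_0)$. The complement of $K'$ is a union of
relatively open intervals. On each of them $\mu>b$ and $\tilde y=y$, and
\eqref{eq:safe} holds at the left end. Adding up,
\begin{equation}\label{eq:safe2}
\int_s^e\tilde y\ \ge\ \int_s^ev_\theta(b,t)\,dt\qquad\text{for }s\in K',\ e>s .
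\end{equation}
This proves \eqref{eq:G} on $[a,e]$ when $a\in K'$, which includes $a=0$. If
$a\notin K'$, let $s$ be the first point of $K$ in $[a,e]$, or $s:=e$ if there is none.
Since $\mu(a)>b$, we have $\int_a^s\tilde y=\int_a^sy\ge d_b(a,s)$. Conclude by
\eqref{eq:safe2} and \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
\emph{(i)} The maximum exists by Lemma~\ref{lem:relaxed}(b). Apply
Lemma~\ref{lem:trunc} to $(q,y_q)$, and let $\tilde q$ equal $b$ on $A$ and $q$
elsewhere. By concavity of $F$ and Lemma~\ref{lem:relaxed}(a),
\begin{equation}\label{eq:bound}
\J(q)\le\J(\tilde q)\le V(b).
\end{equation}
The first inequality is strict unless $q=\tilde q$ almost everywhere.

\emph{(ii)} By Lemma~\ref{lem:relaxed}(c), $y_q=y^*$ almost everywhere. So $q$ is
implementable by Theorem~\ref{thm:impl}(i), and
$\J(q)=\int[\pi(m,\theta)-my^*]\ge\int\Psi(y^*,\theta)=V(b)$.
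\end{proof}

\subsection{Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Fix $y^*$ as in Lemma~\ref{lem:relaxed}. All values of $\lambda$ below lie in
$[0,\lbar]$. Put
\[
h(z,\theta):=v_\theta(z,\theta)-v_\theta(b,\theta),\qquad
G(\theta):=\int_0^\theta\bigl[y^*(t)-v_\theta(b,t)\bigr]dt\ \ge\ 0 .
\]
A decision $z\ge b$ that is not upper has $h\le0$. If $[a,e]$ is a block of $S_\lambda$
and $a\le s<e$, then tightness, \eqref{eq:G} on $[a,s]$ and \eqref{eq:T} give
\begin{equation}\label{eq:tail}
\int_s^ey_\lambda\ \le\ \int_s^ey^*\ \le\ \int_s^ev_\theta(b,t)\,dt .
\end{equation}

Say that $\theta$ is \emph{upper at $\lambda$} if all elements of $M_\lambda(\theta)$ are
upper. By (R1) there is then only one, which we denote $u_\lambda(\theta)$. By the
maximum theorem this condition is open in $(\lambda,\theta)$, and $u$ is continuous
where it holds. Also $u$ is non-decreasing in $\theta$ by (R2), and in $\lambda$ because
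$y_\lambda$ is. Let $\tau_\lambda$ be the infimum of the types for which $M_\lambda$
contains an upper decision, or $1$ if there is none. By (R2), every type above
$\tau_\lambda$ is upper at $\lambda$.

\emph{Step 1: if $\tau_\lambda>0$, then $[0,\tau_\lambda]$ lies in a block of
$S_\lambda$.} Let $e$ be the right end of the block that contains $\tau_\lambda$, or
$e:=\tau_\lambda$ if there is none. In the family of blocks, replace those inside
$[0,e]$ by $[0,e]$ itself. Each removed block has $d_b(I)\le\int_Iv_\theta(b,t)\,dt$. The
part of $[0,e]$ that they do not cover lies in $[0,\tau_\lambda]$, where
$y_\lambda\le v_\theta(b,\cdot)$ almost everywhere. So the total excess does not fall,
and $[0,e]$ belongs to a maximizing family.

\emph{Step 2: the ends of a block.} Let $[a,e]$ be a block of $S_\lambda$ with level $z$.
We claim that
\begin{equation}\label{eq:ends}
\begin{aligned}
a>0\ &\Longrightarrow\ a>\tau_\lambda\ \text{ and }\ u_\lambda(a)=z,\\
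\tau_\lambda<e<1\ &\Longrightarrow\ z<q_0(e)\ \text{ and }\ u_\lambda(e)=\qm(z,e).
\end{aligned}
\end{equation}
In the second case $y_\lambda$ is continuous near $e$, so the excess is differentiable
in $e$. Shrinking the block cannot raise its excess. Since blocks are closed and
disjoint, there are arbitrarily small $\delta>0$ for which $e+\delta$ is interior to no
block. Extend the block to $[a,e+\delta]$ and delete the blocks it now covers. By
\eqref{eq:small} they have total excess at most $C\delta^2$, so the extension raises the
excess of $[a,e]$ by at most that amount. The derivative is therefore zero, and
$y_\lambda(e)=v_\theta(z,e)$ by \eqref{eq:deriv}. Since
$u_\lambda(e)>b\vee q_0(e)\ge z$, the second line follows. In the first case
$a>\tau_\lambda$ by Step~1, and the same argument gives $y_\lambda(a)=v_\theta(z,a)$.
Both $z$ and $u_\lambda(a)$ are at least $q_0(a)$, so they are equal.

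\emph{Step 3: the upper types form an interval.} Let $s\in(0,1)$ be upper at $m(s)$. Let
$\lambda<\lambda'<m(s)$, with $\lambda'$ so close to $m(s)$ that $\tau_{\lambda'}<s$. Let
$[a',e']$ be the block of $S_{\lambda'}$ that contains $s$. We claim that
\begin{equation}\label{eq:early}
\tau_\lambda<e' .
\end{equation}
By \eqref{eq:tail} and Assumption~\ref{A3}, some $\theta\in(a'\vee\tau_{\lambda'},e')$
has $q_1(\theta)\ne q_0(\theta)$ and $h(u,\theta)\le0$, where $u:=u_{\lambda'}(\theta)$.
In particular $b<q_0(\theta)$. For every $\nu\in[0,\lambda']$,
\[
L_\nu(u,\theta)-L_\nu(b,\theta)\ \ge\ L_{\lambda'}(u,\theta)-L_{\lambda'}(b,\theta)\ >\ 0 .
\]
By (R1), $M_\nu(\theta)$ is a single point, which then moves continuously with $\nu$. It
never equals $q_0(\theta)$, where $\partial_qL_\nu=F_q\ne0$. So $\theta$ is upper at
every $\nu\le\lambda'$, which proves \eqref{eq:early}.

Let $m_*$ be the lower semicontinuous envelope of $m$. We deduce that
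\begin{equation}\label{eq:persist}
\text{every }t\in(s,1)\text{ is upper at every }\lambda\ge m_*(t).
\end{equation}
For $\lambda=m(s)$ this is (R2). For $\lambda>m(s)$ we have $s\notin S_\lambda$, so
$\tau_\lambda<s$ by Step~1. For $\lambda<m(s)$, choose $\lambda'$ as above. Then $e'\le t$,
since otherwise $m_*(t)\ge\lambda'>\lambda$, and \eqref{eq:early} applies.

Let $\tau$ be the infimum of the types $s\in(0,1)$ that are upper at $m(s)$, or $1$ if
there is none. By \eqref{eq:persist}, every $t\in(\tau,1)$ is upper at $m(t)$.

\emph{Step 4: the pool.} Let $0<s<\tau$ and $\lambda:=m(s)$. Then $M_\lambda(s)$ contains
a decision that is not upper. Suppose that it also contains an upper one, so that
$\tau_\lambda=s$. Every $t\in(s,\tau)$ is then upper at $\lambda$. It is also upper at
each $\lambda'>\lambda$, by Step~1 and $s\notin S_{\lambda'}$. So $m(t)<\lambda$. The
first block of $S_\lambda$ is therefore $[0,s]$, and $G(s)=0$.

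Consequently, at a type $s<\tau$ with $G(s)>0$, no element of $M_{m(s)}(s)$ is upper. By
Lemma~\ref{lem:relaxed}(c), $G'\le0$ at almost all such types. Since $G(0)=0$ and
$G\ge0$, we get $G=0$ on $[0,\tau]$. Thus $y^*=v_\theta(b,\cdot)$ almost everywhere on
$[0,\tau]$. If $b\notin M_{m(s)}(s)$, then by (R1) this set is a single point of
$(b,q_0(s)]$, where $h<0$. By Lemma~\ref{lem:relaxed}(c), this happens only on a null
set.

\emph{Step 5: monotonicity.} Let $\tau<s<t<1$. If $m(s)\le m(t)$, then
\begin{equation}\label{eq:easy}
q^b(s)=u_{m(s)}(s)\le u_{m(s)}(t)\le u_{m(t)}(t)=q^b(t).
\end{equation}
Otherwise take $m(t)<\lambda<\lambda'<m(s)$ with $\tau_{\lambda'}<s$. Let
$[a',e']\subset[a,e]$ be the blocks of $S_{\lambda'}$ and $S_\lambda$ that contain $s$,
with levels $z'$ and $z$. Then $e<t$, and $e>\tau_\lambda$ by \eqref{eq:early}. If $a=0$,
then $z=b\le z'$. If $a>0$, then \eqref{eq:ends} gives
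$z=u_\lambda(a)\le u_\lambda(a')\le u_{\lambda'}(a')=z'$. In either case
\begin{equation}\label{eq:mirrorchain}
u_{\lambda'}(s)\le u_{\lambda'}(e')=\qm(z',e')\le\qm(z,e')\le\qm(z,e)=u_\lambda(e)\le u_\lambda(t).
\end{equation}
Letting $\lambda'\uparrow m(s)$ and $\lambda\downarrow m(t)$ gives $q^b(s)\le q^b(t)$.

So $q^b$ is non-decreasing. Almost everywhere it belongs to $M_{m(\theta)}(\theta)$ and
has marginal rent $y^*$.

\emph{Step 6: $q^b$ is continuous at any $t\in(0,1)$ such that, for all
$\lambda\ge m_*(t)$, the set $M_\lambda(t)$ is a single point not below $q_0(t)$.} Suppose
that $q^b(t^-)<q^b(t^+)$. Take sequences $s_n\uparrow t$ and $t_n\downarrow t$ along which
$q^b(\theta)\in M_{m(\theta)}(\theta)$ and $m$ converges, to $\lambda^-$ and $\lambda^+$
respectively. Then $M_{\lambda^\pm}(t)=\{q^b(t^\pm)\}$. The single point of $M_\lambda(t)$
is continuous and non-decreasing in $\lambda$. So there are
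$\lambda^-<\lambda<\lambda'<\lambda^+$ with
\[
b\vee q_0(t)<u_\lambda(t)<u_{\lambda'}(t).
\]
For large $n$ we have $s_n\notin S_\lambda$ and $t_n\in S_\lambda$. Hence either a block of
$S_\lambda$ starts at $t$, or a sequence of blocks shrinks to $t$. In the latter case their
levels tend to $b\vee q_0(t)$, while by \eqref{eq:ends} they tend to $u_\lambda(t)$, which is
impossible. So $S_\lambda$ has a block $[t,e]$. Likewise $S_{\lambda'}$ has a block $[t,e']$,
and $e'\le e$. By \eqref{eq:ends} their levels are $u_\lambda(t)<u_{\lambda'}(t)$. This
contradicts the monotonicity of the level in the right end.

By \eqref{eq:persist}, Step~6 applies on $(\tau,1)$. Hence $q^b$ is continuous on $(\tau,1]$
and left continuous everywhere. It is implementable by Theorem~\ref{thm:impl}(i). As in the
proof of Theorem~\ref{thm:formula}(ii), $\J(q^b)\ge V(b)$, and equality holds by
Lemma~\ref{lem:relaxed}(a). With Theorem~\ref{thm:formula}(i), this proves (i).

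\emph{Step 7: strict monotonicity.} First, $q^b<\qmax$ on $(\tau,1)$. Indeed, if
$q^b(t)=\qmax$ at such a $t$, then $h(q^b,\cdot)>0$ on $[t,1]$. By \eqref{eq:tail} no block
meets $(t,1]$. So $m=0$ and $q^b=q_1\vee b<\qmax$ on $(t,1)$, a contradiction.

Now assume the strict hypotheses of (ii), and suppose that $q^b$ equals a constant $w$ on an
open interval $J\subset(\tau,1)$. On $J$ the function $m=\rho(w,\cdot)$ is continuous. It is
strictly decreasing, since otherwise the first inequality in \eqref{eq:easy} would be strict.
Take $s\in J$ and $\inf_Jm<\lambda<\lambda'<m(s)$ as in Step~5. The two blocks then end at
points $e'<e$ of $J$ with $m(e')=\lambda'$ and $m(e)=\lambda$. So
$u_{\lambda'}(e')=u_\lambda(e)=w$. But $\qm(z,e')<\qm(z,e)$ in \eqref{eq:mirrorchain}, a
contradiction. This proves (ii).

\emph{Step 8: all optima.} Let $q$ be optimal, so that $\J(q)=\max V$ by (i). By
\eqref{eq:bound}, the floor $b$ of Lemma~\ref{lem:trunc} maximizes $V$, $q\ge b$ almost
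everywhere, and $y_q$ satisfies \eqref{eq:G}. Equality in Lemma~\ref{lem:relaxed}(a) gives
$F(q,\theta)=\Psi(y_q,\theta)$ almost everywhere. This forces $y_q\ge y_0$, because where
$y_q<y_0$ we have $\Psi(y_q,\theta)=\pi(0,\theta)>F(q,\theta)$. So $y_q$ can serve as $y^*$ in
the steps above, and it equals $y_{q^b}$ almost everywhere. Then
$F(q,\theta)=\Psi(y_{q^b},\theta)\ge F(q^b,\theta)$, so $q(\theta)\in M_{m(\theta)}(\theta)$
almost everywhere. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:primitives}]
\emph{Case (A).} A decision below $q_0$ gives a lower value of $L_\lambda$ than its mirror. On
$(q_0,q_1)$ we have $\partial_qL_\lambda>0$, and from $q_1$ upward
$\partial_qL_\lambda=v_{q\theta}\,(\lambda-\rho)$. So $L_\lambda$ has a unique maximizer
$\hat u_\lambda\ge q_1$ on $Q$. It solves $\rho=\lambda$, or equals $\qmax$ if
$\rho(\qmax,\theta)\le\lambda$. Moreover $M_\lambda=\{b\vee\hat u_\lambda\}$. The monotonicity of
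$\rho$ makes $\hat u_\lambda$ non-decreasing in $\theta$, and strictly increasing until it reaches
$\qmax$. This gives Assumption~R. Step~6 applies at every interior type, and Step~8 identifies the
optima, since $M_\lambda$ is single-valued.

\emph{Case (B).} For $\lambda>\max k$ the function $L_\lambda$ is strictly convex. Then
$M_\lambda\subset\{b,\qmax\}$, so $y_\lambda\ge v_\theta(b,\cdot)$ and $W_b(\lambda)=0$. Hence
$\lbar=\max k$ is admissible. For a fixed type, $\partial_qL_\lambda$ is a concave function of the
increasing variable $v_{q\theta}(q,\theta)$, because its slope in that variable is $\lambda-k$.

For (R1), let $b<z<z'$ with $z,z'\in M_\lambda(\theta)$, so that $\partial_qL_\lambda(z,\theta)=0$.
If $\partial_qL_\lambda$ were positive somewhere in $(z,z')$, concavity would make it negative on
$[b,z)$, and $z$ would not be a maximizer. So it is non-positive on $[z,z']$. Its integral there is
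zero, so it vanishes there. By concavity it is non-positive on $[b,z]$, and $b$ is a maximizer.

For (R2), note that $\partial_{q\theta}L_\lambda=F_{q\theta}+\lambda v_{q\theta\theta}>0$ for
$\lambda\le\lbar$. So $z'\ge z$, strictly if $z<\qmax$. To see that $z'$ is upper, start from
$(z,\theta)$, where $v_{q\theta}>0$ and $\partial_qL_\lambda\ge0$. Raise the type to $\theta'$ along
the level curve of $v_{q\theta}$, which is non-decreasing, and continue along $q=\qmax$ if the curve
reaches that bound. On the level curve the derivative of $\partial_qL_\lambda$ is
$F_{q\theta}+k\,v_{q\theta\theta}>0$, and on the bound it is $\partial_{q\theta}L_\lambda>0$. We
arrive at some $z''>q_0(\theta')$ with $\partial_qL_\lambda(z'',\theta')>0$. If $z'\le q_0(\theta')$,
then $z'$ is an interior stationary point, and concavity gives $\partial_qL_\lambda>0$ on $(z',z'']$.
This contradicts $z'\in M_\lambda(\theta')$.

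By Step~8, up to a null set an optimal $q$ can differ from $q^b$ only at types $s<\tau$ where
$w:=\qm(b,s)>b$ and $F(w,s)=F(b,s)$. At such a type $L_\lambda(w,s)=L_\lambda(b,s)$ for every
$\lambda$. Then $L_{m(t)}(w,t)>L_{m(t)}(b,t)$ for all $t\in(s,\tau)$, contrary to Step~4. So there
is no such type.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Consider a measurable family of lotteries on $Q$, with means $\mu\ge b$ and with expected marginal
rent $y$ satisfying \eqref{eq:G}. We claim that its expected virtual surplus is at most $V(b)$.

In case (A), let $r(\theta)\ge q_1(\theta)$ have marginal rent
$y(\theta)\vee v_\theta(q_1(\theta),\theta)$. Jensen's inequality gives $r\ge\mu\ge b$, and $y_r$
satisfies \eqref{eq:G}. If $r=q_1$, then $r$ is the unique maximizer of $F$. Otherwise $r$ is the
unique maximizer on $Q$ of $L_\lambda$ with $\lambda=\rho(r,\theta)$, and it has the same marginal
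rent as the lottery. In both cases $\mathbb EF\le F(r,\theta)$, strictly if the lottery is not
degenerate. The claim follows from Lemma~\ref{lem:relaxed}(a).

In case (C), $L_\lambda$ is concave for $\lambda\le k$, so
$\mathbb EF+\lambda y\le L_\lambda(\mu,\theta)\le\pi(\lambda,\theta)$. Minimizing over
$\lambda\in[0,k]$ gives $\mathbb EF\le\pi(0,\theta)-\int_0^k(y-y_\lambda)^+d\lambda$. The claim
follows from Lemma~\ref{lem:relaxed}(a), since $W_b=0$ above $k$.

In an incentive compatible random mechanism the rent has derivative $y$, and profit is at most the
expected virtual surplus. By Jensen's inequality $(\mu,y)$ satisfies the hypothesis of
Lemma~\ref{lem:trunc}. On the set $A$ of that lemma we have
$\mathbb EF\le F(\mu,\theta)\le F(b,\theta)$. Replace the lotteries there by $b$ and apply the claim.
Profit is at most $\max V$.

Next, $d_b(I)$ is convex in $b$. It is either a convex function evaluated at $b$, or the minimum of a
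convex function over $[b,\qmax]$. So the lottery that assigns $q^b$ with probability $\beta$ and
$q^{b'}$ otherwise satisfies the hypotheses of the claim at the floor $\beta b+(1-\beta)b'$. This gives
concavity of $V$. In case (A) the inequality is strict unless $q^b=q^{b'}$ almost everywhere, which
gives uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
The case $b=\qmax$ is trivial, so let $b<\qmax$. We have $g(\theta^*)=0$ and
$\partial_qL_\lambda=g-(k-\lambda)v_{q\theta}$. For $\lambda\le k$ and $\theta\ne\theta^*$, the function
$L_\lambda$ is concave with a unique maximizer $\hat u_\lambda$ on $Q$, and
$M_\lambda=\{b\vee\hat u_\lambda\}$. We have $\hat u_\lambda\le q_0$ below $\theta^*$ and
$\hat u_\lambda>q_0\ge c$ above it. So $\tau\ge\theta^*$. If $b<c$, every type above $\theta^*$ is upper
at every $\lambda$. Then $\tau=\theta^*$ and $q^b(\tau^+)\ge c>b$.

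Let $b\ge c$. If $\theta^*<\tau<1$, Step~6 applies at $\tau$. It remains to exclude $\tau=\theta^*$
with $q^b(\tau^+)>b$. In that case $h(q^b,\cdot)>0$ on a right neighbourhood of $\theta^*$. By
\eqref{eq:tail} no block ends there, so $m$ is non-decreasing there. Moreover $m(\theta)\to k$ as
$\theta\downarrow\theta^*$, because $M_\lambda(\theta^*)=\{b\}$ for $\lambda<k$. So $m=k$ and
$q^b=\qmax$ on that neighbourhood, which Step~7 excludes.

Finally, $V$ is concave, so all its maximizers are below $c$ exactly when $V'(c^-)<0$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Proposition~\ref{prop:clusters}]
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With
$\theta_i:=i/(N+1)$ and a small $\varepsilon>0$, put
\[
q_0(\theta):=\theta+\sum_{i=1}^N10^i\chi\Bigl(\frac{\theta-\theta_i}{\varepsilon}\Bigr),\qquad
g(\theta):=1+\theta+\sum_{i=1}^N10^i\chi\Bigl(\frac{\theta-\theta_i}{\varepsilon}-2\Bigr).
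\]
Let types be uniform, $Q=[0,10^{N+1}]$ and $v_\theta=1+\frac12(q-q_0)^2$. Choose $B$ so that
$F=-\frac12(q-q_1)^2$ with $q_1:=q_0+g$. Then (C) holds with $k=1$. So does (A), since
$\rho=1-g/(q-q_0)$ and the mirror is the reflection in $q_0$. Take $b:=q_1(0)=1$.

Outside the windows $[\theta_i,\theta_i+3\varepsilon]$ we have $g=1+q_0$, so
$h(q_1(\theta),\theta)=2q_0(\theta)\ge2\theta$. Inside them this quantity is bounded below independently
of $\varepsilon$. By \eqref{eq:tail} its integral over a block of $S_0$ is non-positive. So every block of
$S_0$ meets a window, and its length tends to zero with $\varepsilon$, uniformly over blocks. For small
$\varepsilon$, $S_0$ lies in disjoint neighbourhoods of the $\theta_i$, away from $0$.

Let $I_i:=[\theta_i-\varepsilon,\theta_i+2\varepsilon]$. The values of $q_0$ on its first and last thirds
differ by at least $10^i$, and $g\le2\cdot10^{i-1}$ on $I_i$. Hence, for every $z\in Q$,
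\[
\int_{I_i}\bigl[v_\theta(z,t)-v_\theta(q_1(t),t)\bigr]dt\ \ge\
\tfrac12\bigl[\tfrac12\,\varepsilon\,10^{2i}-12\,\varepsilon\,10^{2i-2}\bigr]\ >\ 0 .
\]
So $q_1$ is not implementable. Also $y^*>y_0$ on a part of $I_i$ of positive measure, so $S_0$ meets every
$I_i$. It therefore has at least $N$ components. Near $0$ we have $m=0$, so $\tau=0$ and $q^b=q_1$ there.
By Theorem~\ref{thm:regular}(ii), $q^b$ is continuous and strictly increasing.

It remains to show that $q^b$ is optimal. No block of any $S_\lambda$ contains $0$. By \eqref{eq:ends}, for
$\lambda\le\lbar$ each block has level greater than $b$, so its gap is the minimum in \eqref{eq:intro} over
all of $Q$. Thus $\int(y_q-y_\lambda)^+\ge W_b(\lambda)$ for every $\lambda$ and every implementable $q$.
Since $\hat u_\lambda\ge q_1\ge b$, the function $\pi$ is also the maximum of $L_\lambda$ over all of $Q$.
Hence $F(q,\theta)\le\Psi(y_q,\theta)$, and $\J(q)\le V(b)=\J(q^b)$.
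\end{proof}

\end{document}
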